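\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\RC}{\mathrm{RC}_\theta}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\up}{G^{\mathrm{up}}}
\newcommand{\seg}[1]{\langle #1\rangle}
\newcommand{\odd}[1]{\delta(#1\text{ odd})}
\newcommand{\even}[1]{\delta(#1\text{ even})}

\title[Symmetric crystals and rigged configurations]{A combinatorial construction of symmetric crystals and the modular branching rule of type $B$}
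\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The symmetric crystals $B_\theta(\la)$ of Enomoto and Kashiwara exist by theorems of Enomoto and of Varagnolo and Vasserot, but these theorems do not describe them. We give an explicit combinatorial construction of $B_\theta(\la)$ for every symmetric Kac--Moody algebra, every fixed point free diagram involution $\theta$ and every $\theta$-invariant dominant weight $\la$. It uses rigged configurations in which each row carries two labels. For affine Hecke algebras of type $B$, including those at roots of unity, we obtain a combinatorial classification of the irreducible modules without eigenvalues $\pm1$, together with their modular branching rule.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
By S.~Ariki's theorem \cite{A}, the irreducible modules of the affine Hecke algebras of type $A$ correspond to the upper global basis of $U_v^-(\g)$, where $\g$ is of type $A_\infty$ or $A^{(1)}_\ell$. The crystal $B(\infty)$ labels these modules and records the socles of their restrictions. This is useful because the crystal is known explicitly. One has A.~Kleshchev's rule of good nodes \cite{Kl} and the rule on aperiodic multisegments \cite{LTV}.

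\subsection{}
For type $B$, N.~Enomoto and M.~Kashiwara \cite{EK1} replaced $U_v^-(\g)$ by a module $V_\theta(\la)$ attached to a diagram involution $\theta$ without fixed points. They conjectured that it has a crystal basis $B_\theta(\la)$ which plays the same role. Enomoto \cite{E} constructed $B_\theta(0)$ by perverse sheaves for any symmetric Kac--Moody algebra. M.~Varagnolo and E.~Vasserot \cite{VV} extended this to all $\la$ and proved the conjectures on Hecke algebras.

These results leave open what the crystal is. As Enomoto points out \cite[Remark 1.3]{E}, its structure was known only for $\mathfrak{gl}_\infty$ and $\la=0$ \cite{EK2}. Away from roots of unity one also has S.~Kato's geometric classification \cite{Kat}, the Lyndon words of T.~Prze\'zdziecki \cite{P}, and the formulas of H.~Atobe and A.~M\'inguez for $p$-adic classical groups \cite{AM}. We know of no earlier combinatorial description of $B_\theta(\la)$ for the affine diagrams with a reflection, which govern the Hecke algebras at roots of unity, or for general Kac--Moody algebras.

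\subsection{}
We solve this problem for all symmetric Cartan matrices. Suppose first that
\begin{equation}\label{S}
(\al_i,\al_{\theta(i)})\in\{0,-1\}\quad\text{for all }i\in I.
\end{equation}
This holds in all finite and affine types except $A_1^{(1)}$. A \emph{symmetric rigged configuration} assigns a partition to each $\theta$-orbit $\{i,\theta(i)\}$, and two integer labels $x_i,x_{\theta(i)}$ to each row of this partition. The sum of the two labels is prescribed by the shapes. The operator $f_i$ adds a box to the longest row with the least label $x_i$ (Definition \ref{def:f}). Let $\RC(\la)$ be the set generated by these operators from the empty configuration.

\begin{thm}[Theorems \ref{main} and \ref{split}]\label{intro}
Let $\g$ be a symmetric Kac--Moody algebra, $\theta$ a diagram involution without fixed points, and $\la$ a $\theta$-invariant dominant integral weight.
\begin{enumerate}[{\rm(i)}]
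\item If \eqref{S} holds, then $B_\theta(\la)\cong\RC(\la)$.
\item In general, $B_\theta(\la)$ is isomorphic to the subset of $\RC(\la')$, for an explicit larger diagram satisfying \eqref{S}, generated by explicit composites of the crystal operators.
\end{enumerate}
\end{thm}

\begin{cor}[Corollary \ref{hecke}]
Over $\C$, the irreducible modules of the affine Hecke algebras of type $B$ without eigenvalues $\pm1$ are labelled by symmetric rigged configurations. The operators $e_a$ and $f_a$ on the labels give the socle of the $a$-restriction and the cosocle of the $a$-induction.
\end{cor}

The usual way to identify a model of $B(\infty)$ uses the second crystal structure given by the $*$-involution. The crystal $B_\theta(\la)$ has no such second structure, so we argue locally. We show that $B_\theta(\la)$ is determined by its restrictions to pairs of vertices. For a pair $\{i,\theta(i)\}$ joined by an edge, we characterize the restriction by five axioms, and then we verify these axioms on configurations.

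Section 2 collects known results and reduces the problem to pairs of vertices. Section 3 introduces the axioms and proves them for symmetric crystals. Section 4 defines the configurations and proves the axioms for them. Section 5 contains the main theorems and their applications.

\begin{rem}
We indicate the ideas taken from earlier work, and the limits of the result.
\begin{enumerate}[(i)]
\item Rigged configurations go back to \cite{KKR}. Their crystal operators are due to A.~Schilling \cite{Sch}. B.~Salisbury and T.~Scrimshaw used them to realize $B(\infty)$ and its $*$-involution \cite{SS1,SS2,SS3}, and our model is built on theirs. Propositions \ref{rc0} and \ref{ordinary} are variants of results in these papers, which we prove in the form needed here. The parity term in \eqref{vac} and the analysis of adjacent vertices $i,\theta(i)$ are new.
\item The reduction to rank two follows \cite{KMN,St}. The axioms (A2) and (A4) below are J.~Stembridge's relations \cite{St}. The function $\ka$ and the axioms of type $0$ come from the characterization of $B(\infty)$ in \cite{KS,TW}. Contraction of an edge, used in Theorem \ref{split}, appears for ordinary quivers in \cite{Mak,Li}.
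\item Like the set of Kleshchev multipartitions, $\RC(\la)$ is defined recursively. We do not treat non-symmetric Cartan matrices or involutions with fixed points. As in \cite{EK1,VV}, the second restriction excludes the eigenvalues $\pm1$.
\end{enumerate}
\end{rem}

\section{Preliminaries}
\subsection{Symmetric crystals}
Let $((\al_i,\al_j))_{i,j\in I}$ be a symmetric generalized Cartan matrix, and $\theta$ an involution of $I$ which preserves it and has no fixed point. Each statement below involves finitely many vertices at a time, so we assume in proofs that $I$ is finite. We write $\delta(P)=1$ or $0$ according as $P$ is true or false, and $r_+=\max(r,0)$.

The $\mathbb{Q}(v)$-algebra $\mathcal{B}_\theta(\g)$ of \cite{EK1} has generators $E_i$, $F_i$ and commuting invertible elements $T_i=T_{\theta(i)}$. The $E_i$ and the $F_i$ satisfy the Serre relations. Conjugation by $T_i$ multiplies $E_j$ by $v^{(\al_i+\al_{\theta(i)},\al_j)}$ and $F_j$ by the inverse scalar. Finally
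\[
E_iF_j=v^{-(\al_i,\al_j)}F_jE_i+\delta_{ij}+\delta_{\theta(i),j}T_i .
\]
Let $\la_i=\la_{\theta(i)}\in\Z_{\ge0}$. The module $V_\theta(\la)$ is the unique module generated by a vector $\phi$ such that $T_i\phi=v^{\la_i}\phi$ and $\phi$ spans the common kernel of the $E_i$. It carries a symmetric form with $(\phi,\phi)=1$ for which $E_i$ and $F_i$ are adjoint.

\begin{thm}[\cite{E} for $\la=0$, \cite{VV}]\label{exist}
The modified root operators, applied to $\phi$, generate a crystal basis $(L_\theta(\la),B_\theta(\la))$ of $V_\theta(\la)$.
\end{thm}

We denote the crystal operators by $e_i,f_i$ and the class of $\phi$ by $b_0$. We put $\ep_i(b)=\max\{n\mid e_i^nb\ne0\}$, and write $v^{\wt_i(b)}$ for the eigenvalue of $T_i$ on $b$. The basis $B_\theta(\la)$ is orthonormal at $v=0$ \cite[\S2.3]{EK2}. In particular $(u,u)\neq0$ for $u\ne0$.

\begin{thm}[{\cite[\S5]{E}}]\label{global}
The lower global basis $\{G(b)\}$ of $V_\theta(0)$ has the following properties.
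\begin{enumerate}[{\rm(i)}]
\item The matrices of $E_i$ and $F_i^{(n)}$ have entries in $\Z_{\ge0}[v,v^{-1}]$.
\item $F_i^{(n)}G(b)$ is a non-zero multiple of $G(f_i^nb)$ plus a combination of the $G(b')$ with $\ep_i(b')>\ep_i(b)+n$.
\item $G(b)$ occurs in $E_iG(f_ib)$.
\end{enumerate}
\end{thm}

By (ii) and descending induction on $\ep_i$, the space $F_i^nV_\theta(0)$ is spanned by the $G(b)$ with $\ep_i(b)\ge n$. We write $\{\up(b)\}$ for the dual basis.

\subsection{Restriction to a subdiagram}
For $K\subset I$, a \emph{$K$-component} is a connected component for the operators indexed by $K$. An element is \emph{$K$-highest} if $\ep_k$ vanishes on it for all $k\in K$.

\begin{prop}\label{restrict}
Every $K$-component of $B_\theta(\la)$ contains a $K$-highest element $s$. If $K\cap\theta(K)=\emptyset$, the component is isomorphic to the crystal $B(\infty)$ of $K$. If $K=\theta(K)$, then $\mu=(\wt_k(s))_{k\in K}$ is dominant, and the component is isomorphic to the crystal $B_\theta(\mu)$ of $K$.
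\end{prop}
\begin{proof}
The existence of $s$ is clear. Let first $\la=0$, and put $u=\up(s)$. Then $u\equiv s$ modulo $vL_\theta(0)$, and $E_ku=0$ for $k\in K$. Let $M$ be the space generated from $u$ by the $F_k$ $(k\in K)$. It is stable under the $E_k$. A vector of $M$ of positive degree killed by all $E_k$ is orthogonal to itself, so it is zero.

If $K\cap\theta(K)=\emptyset$, it follows that $M$ is the module $U_v^-$ of $K$ over the reduced $v$-analogue \cite{K1}. If $K=\theta(K)$, then $(F_ku,F_{\theta(k)}u)=v^{\mu_k}(u,u)$ is regular at $v=0$. Hence $\mu_k\ge0$ and $M\cong V_\theta(\mu)$.

In both cases the crystal lattice of $M$ lies in $L_\theta(0)$. We obtain a map from the crystal of $M$ to $B_\theta(0)$ which commutes with $e_k,f_k$ and sends the highest element to $s$. It is injective by induction on the degree, and its image is the component of $s$.

For general $\la$, add two non-adjacent vertices $\infty,\theta(\infty)$ to $I$. For one vertex $i$ in each $\theta$-orbit, join $\infty$ to $i$, and $\theta(\infty)$ to $\theta(i)$, by $\la_i$ edges. By the first case,
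\begin{equation}\label{frame}
B_\theta(\la)\ \text{is the $I$-component of $f_\infty b_0$ in the enlarged crystal $B_\theta(0)$.}
\end{equation}
The assertion for $\la$ follows.
\end{proof}

\subsection{Reduction to pairs of vertices}
An \emph{$I$-set} is a set $X$ with injective maps $f_i\colon X\to X$ and functions $\ep_i\colon X\to\Z_{\ge0}$ $(i\in I)$ such that $\ep_i(f_ix)=\ep_i(x)+1$. A \emph{morphism} commutes with the $f_i$ and preserves the $\ep_i$. For a word $w$ in $I$, we write $f_w$ for the corresponding product.

\begin{lem}\label{glue}
Let $B$ be $B_\theta(\la)$ or $B(\infty)$, with highest element $b_0$. Let $x_0$ be an $I$-highest element of an $I$-set $X$. Assume the following for all $i\ne j$ and all $w$. If $s=f_wb_0$ and $t=f_wx_0$ are $\{i,j\}$-highest, then there is a morphism of $\{i,j\}$-sets from the component of $s$ to $X$ which sends $s$ to $t$. Then $f_wb_0\mapsto f_wx_0$ is a well-defined injective morphism $\Phi\colon B\to X$.
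\end{lem}
\begin{proof}
Suppose that $\Phi$ is constructed in degrees less than $d$, and let $b$ have degree $d>0$. Choose $i$ with $\ep_i(b)>0$ and put $\Phi(b)=f_i\Phi(e_ib)$. Let $j\ne i$. The $\{i,j\}$-component of $b$ is generated by a highest element $s$ of degree less than $d$. By assumption there is a morphism $\psi$ on this component with $\psi(s)=\Phi(s)$. It agrees with $\Phi$ in degrees less than $d$, so $\psi(b)=\Phi(b)$. Hence $\ep_j(\Phi(b))=\ep_j(b)$, and $\Phi(b)=f_j\Phi(e_jb)$ if $\ep_j(b)>0$. This completes the induction step.

If $\Phi(b)=\Phi(b')$ and $\ep_i(b)>0$, then $\ep_i(b')>0$ and $\Phi(e_ib)=\Phi(e_ib')$. So $\Phi$ is injective by induction.
\end{proof}

\section{Symmetric Crystals with Two Vertices}
\subsection{Local axioms}
For an element $x$ of a $\{1,2\}$-set, put
\[
\Delta_1(x)=\ep_2(f_1x)-\ep_2(x),\qquad \Delta_2(x)=\ep_1(f_2x)-\ep_1(x),\qquad\Delta=(\Delta_1,\Delta_2).
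\]

\begin{dfn}
Let $c\in\{0,1\}$. A \emph{system of type $c$} is a $\{1,2\}$-set $X$ with a function $\ka\colon X\to\Z_{\ge0}\cup\{\infty\}$ such that $\ka(f_ix)=\ka(x)+\Delta_i(x)+c-1$. We require the following axioms, and those obtained by interchanging $1$ and $2$. For $c=0$:
\begin{enumerate}
\item[{\rm(Z0)}] If $\ka(x)=0$, then $f_1x=f_2x$.
\item[{\rm(Z1)}] If $\ka(x)\ge1$, then $\Delta(x)=(0,0)$.
\item[{\rm(Z2)}] If $\ka(x)\ge2$, then $f_1f_2x=f_2f_1x$.
\end{enumerate}
For $c=1$:
\begin{enumerate}
\item[{\rm(A0)}] If $\ka(x)=0$, then $f_1x=f_2x$ and $\Delta(f_1x)=(-1,-1)$.
\item[{\rm(A1)}] If $\ka(x)\ge1$, then $\Delta_1(x)\in\{0,-1\}$. If moreover $\Delta_1(x)=0$, then $\Delta(f_1x)=(0,-1)$.
\item[{\rm(A2)}] If $\ka(x)\ge2$ and $\Delta(x)=(0,-1)$, then $f_1f_2x=f_2f_1x$.
\item[{\rm(A3)}] If $\ka(x)=1$, then $f_1f_2f_2x=f_2f_1f_1x$.
\item[{\rm(A4)}] If $\ka(x)\ge2$ and $\Delta(x)=(0,0)$, then $f_1f_2f_2f_1x=f_2f_1f_1f_2x$.
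\end{enumerate}
\end{dfn}

Note that $f_1x=f_2x$ implies $\Delta(x)=(1,1)$.

\begin{prop}\label{unique}
Let $s$ and $t$ be highest elements in two systems of the same type, with $\ka(s)=\ka(t)=n$. Then $f_ws\mapsto f_wt$ is a well-defined morphism.
\end{prop}
\begin{proof}
Call two words equivalent if the corresponding elements generated from $s$ can be transformed into each other by the relations in the axioms. We prove two statements.
\begin{enumerate}[(a)]
\item The values of $\ka,\Delta,\ep_1,\ep_2$ at $f_ws$ depend only on $w$ and $n$. Hence so does the equivalence of words.
\item If $\ep_i(f_ws)>0$, then $w$ is equivalent to a word whose leftmost letter is $i$.
\end{enumerate}
Since the $f_i$ are injective, (b) and induction show that $f_ws=f_{w'}s$ only if $w$ and $w'$ are equivalent. The proposition then follows from (a). In proving (b) we use induction on the length, and we may assume that $i=1$ and $f_ws=f_2x$. If $\ka(x)=0$, then (Z0) or (A0) applies. So we assume $\ka(x)\ge1$.

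\emph{Type $0$.} Statement (a) is clear. For (b), we have $\ep_1(x)>0$ by (Z1). So $x=f_1x'$ by induction, and $\ka(x')\ge2$. Apply (Z2).

\emph{Type $1$.} Call $y$ \emph{neutral} if $\ka(y)\ge1$ and $\Delta(y)=(0,0)$. If $n\ge1$, then $s$ is neutral, since $\ep_1,\ep_2$ cannot decrease from $0$. Put $Z=f_1f_2$ and $W=f_2f_1$. For neutral $y$ and $k\ge1$, (A1) gives $\Delta(f_1^ky)=(0,-1)$ and $\ka(f_1^ky)=\ka(y)$. Thus $Z$ and $W$ raise $(\ep_1,\ep_2)(y)$ by $(1,0)$ and $(0,1)$ respectively, and lower $\ka(y)$ by one.

Let $y$ be neutral with $\ka(y)\ge2$. By (A2) and (A4),
\begin{equation}\label{normal}
f_2f_1^ky=f_1^{k-1}Wy,\qquad f_1f_2^ky=f_2^{k-1}Zy,\qquad ZWy=WZy .
\end{equation}
The first equation for $k=2$ gives $\Delta_1(Wy)=0$. We also have
\[
\ep_1(y)+\Delta_2(Wy)+1=\ep_1(ZWy)=\ep_1(f_2f_1Zy)\ge\ep_1(y)+1,
\]
so $\Delta_2(Wy)=0$. Hence $Wy$ is neutral, and so is $Zy$ by symmetry.

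Consequently, as long as $\ka$ has not vanished along a word, the word is equivalent to one giving $f_i^kZ^pW^qs$ with $p+q<n$. For $i=1$ this element has $(\ep_1,\ep_2)=(p+k,q)$ and $\ka=n-p-q$, and its $\Delta$ was found above. Once $\ka$ has vanished, (A0) shows that $(\ka,\Delta)$ alternates between $(0,(1,1))$ and $(1,(-1,-1))$. This proves (a).

For (b), suppose first that $x=f_i^ky$ with $y=Z^pW^qs$ as above. If $x=f_2^ky$ with $k\ge0$, or if $x=f_1y$, then $\ep_1(f_2x)=p$. So $p>0$ and $y=Zy'$, and the second or third equation of \eqref{normal} applies to $y'$. If $x=f_1^ky$ with $k\ge2$, apply (A2) when $\ka(y)\ge2$ and (A3) when $\ka(y)=1$.

In the remaining case $x=f_1x'$ with $\ka(x')=0$. Then $\ep_1(x')=\ep_1(f_2x)>0$, so $x'=f_1x''$ by induction. We have $\ka(x'')=1$ by (A0) and (A1), and (A3) applies to $x''$.
\end{proof}

\subsection{The axioms for symmetric crystals}
\begin{prop}\label{true}
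Let $I=\{1,2\}$, $\theta(1)=2$ and $(\al_1,\al_2)=-c$ with $c\in\{0,1\}$. Then $B_\theta(\la)$, with $\ka=\ep_1+\ep_2+\wt_1$, is a system of type $c$. The crystal $B(\infty)$ of $\mathfrak{sl}_3$, with $\ka=\infty$, is a system of type $1$.
\end{prop}
\begin{proof}
Put $n=\la_1$. For $\mathfrak{gl}_\infty$, with vertex set $\Z_{\mathrm{odd}}$ and $\theta(i)=-i$, the crystal $B_\theta(0)$ is the set of $\theta$-restricted multisegments, with the operators of \cite[\S4.1]{EK2}. By Proposition \ref{restrict}, our crystal is the $\{3,-3\}$-component of $n\seg{5,5}$ if $c=0$, and the $\{1,-1\}$-component of $n\seg{3,3}$ if $c=1$. We write $1$ for the positive vertex and $2$ for the negative one, and specialize the formulas of \cite{EK2}.

\emph{The case $c=0$.} The elements have the form $a\seg{3,3}+A\seg{5,5}+B\seg{3,5}$, with $\ep_1=B+(a-A)_+$ and $\ep_2=a$. The operator $f_2$ raises $a$ by one. So does $f_1$ if $A\le a$; otherwise $f_1$ sends $(A,B)$ to $(A-1,B+1)$. Hence $\ka=(A-a)_+$, and (Z0)--(Z2) are clear.

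\emph{The case $c=1$.} The elements have the form
\[
a\seg{1,1}+\lfloor b/2\rfloor\seg{-1,1}+A\seg{3,3}+B\seg{1,3}+C\seg{-1,3},\qquad a\equiv b\bmod 2 .
\]
Put $r=A-a$, $t=B-b$ and $\pi=\odd{a}$. Then $\ep_1=B+(-r)_+$ and $\ep_2=C+(-t)_+$, and
\begin{align*}
f_1&\colon\ (A,B)\mapsto(A-1,B+1)\ \text{if }r>0,&&(a,b)\mapsto(a+1,b+(-1)^a)\ \text{if }r\le0,\\
f_2&\colon\ (B,C)\mapsto(B-1,C+1)\ \text{if }t>0,&&(a,b)\mapsto(a+(-1)^a,b+1)\ \text{if }t\le0 .
\end{align*}
We call the steps in the left column \emph{outer} and those in the right column \emph{inner}. Outer steps commute with all steps, and the two inner steps coincide when $\pi=0$. Since $\wt_1=n-(a+b-\pi+B+2C)$ and $A+B+C=n$, we have
\[
\ka=\pi+r_++t_+ .
\]
This gives (A0). For $\ka\ge1$ it gives
\[
\Delta_1=-\delta(t<0),\qquad \Delta_2=-\delta(t>0\text{ or }r<0),
\]
and both forms of (A1) follow.

Let $\ka\ge2$. If $\Delta=(0,-1)$, then $t>0$. In either order $f_2$ makes an outer step and $f_1$ makes the same step. If $\Delta=(-1,0)$, then $t<0$ and $r+\pi\ge2$. In either order $f_1$ is outer and $f_2$ is inner. This proves (A2).

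If $\ka\ge2$ and $\Delta=(0,0)$, then $t=0$ and $r+\pi\ge2$. For $(r,\pi)=(2,0)$, both words of (A4) consist of the inner steps $f_1f_2$ and one outer step of each kind. Otherwise both consist of an inner $f_2$, two outer $f_1$ and an outer $f_2$.

Let $\ka=1$. If $r=1$, both words of (A3) make an outer $f_1$ and raise $b$ by two. If $t=1$, both make an outer $f_2$ and raise $a$ by two. If $\pi=1$, both send $(a,b)$ to $(a+1,b+1)$.

Finally, putting $A=\infty$ and forgetting $a$ gives the multisegment realization of $B(\infty)$ for $\mathfrak{sl}_3$. The same verification applies to it.
\end{proof}

\section{Symmetric Rigged Configurations}
Throughout this section we assume \eqref{S}.

\subsection{Definitions}
A \emph{row} $R$ has a colour, which is a $\theta$-orbit $\{i,\theta(i)\}$, a length $\ell_R\ge0$, and two integer labels $x_i(R),x_{\theta(i)}(R)$. We write $\al_R$ for $\al_i$ or $\al_{\theta(i)}$; the choice will not matter.

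\begin{dfn}
A \emph{configuration} consists of a finite multiset of rows of positive length, together with infinitely many rows of each colour with length $0$ and labels $0,0$. We require that
\begin{equation}\label{sum}
x_i(R)+x_{\theta(i)}(R)=p_i(\ell_R)
\end{equation}
for every row $R$ of colour $\{i,\theta(i)\}$, where
\begin{equation}\label{vac}
p_i(\ell)=\la_i\,\delta(\ell>0)+(\al_i,\al_{\theta(i)})\,\odd{\ell}-\sum_R(\al_i+\al_{\theta(i)},\al_R)\min(\ell,\ell_R).
\end{equation}
We define $-\ep_i$ to be the least label $x_i(R)$.
\end{dfn}

\begin{dfn}\label{def:f}
The operator $f_i$ acts as follows. Choose a longest row $R$ with $x_i(R)=-\ep_i$, and let $\ell$ be its length.
\begin{enumerate}[{\rm(1)}]
\item For every row longer than $\ell$, of any colour, replace each label $x_j$ by $x_j-(\al_i,\al_j)$.
\item Increase the length of $R$ by one and decrease $x_i(R)$ by one.
\item Determine $x_{\theta(i)}(R)$ by \eqref{sum}.
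\end{enumerate}
We denote by $\RC(\la)$ the set generated by the $f_i$ from the configuration $\emptyset$ without rows of positive length.
\end{dfn}

Two rows with the same length and the same label $x_i$ are identical, so the choice of $R$ is immaterial. Condition \eqref{sum} is preserved. After applying $f_i$, the row $R$ is a shortest row with the least label $x_i$, and $\ep_i$ has increased by one. Hence $f_i$ is injective and the configurations form an $I$-set. The left inverse $e_i$ of $f_i$ removes a box from a shortest row with the least label $x_i$ and undoes the changes of labels.

\subsection{A pair of vertices exchanged by $\theta$}\label{setup}
Fix a colour $\{1,2\}$, put $c=-(\al_1,\al_2)$, and fix a configuration $x$. Until \S\ref{other}, ``row'' means a row of this colour, possibly of length $0$. A \emph{spectator} is a non-empty row of an adjacent colour. No other rows are affected by $f_1,f_2$.

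We shift the labels, once and for all, by the values of $\ep_1,\ep_2$ at $x$. Thus a row is written
\[
(\ell;\xi,\eta)=(\ell;\,x_1+\ep_1,\,x_2+\ep_2),
\]
and $\xi,\eta\ge0$ in $x$. A row is \emph{$1$-minimal} if its first label is the least one, and \emph{$2$-minimal} if its second label is the least one. Let $R_i$ be the row moved by $f_i$ in $x$, and $\ell_i$ its length. Put
\[
g(\ell)=p_1(\ell)+c\,\odd{\ell}+\ep_1+\ep_2,\qquad \ka(x)=g(\infty).
\]
The function $g$ is eventually constant, and $g(0)=\ep_1+\ep_2$. If $x$ has $m_\ell$ rows of length $\ell\ge1$, then
\begin{equation}\label{concave}
g(\ell+1)-2g(\ell)+g(\ell-1)\le(2-c)m_\ell ,
\end{equation}
and the inequality is strict if there is a spectator of length $\ell$. So $g$ is concave between consecutive row lengths, and concave and non-decreasing beyond the longest row.

A \emph{$1$-move at length $\ell$} turns a row $(\ell;\xi,\eta)$ into $(\ell+1;\xi-1,*)$ and adds $(-2,c)$ to the labels of the longer rows. A $2$-move is defined symmetrically. After some moves, a row of length $k$ satisfies
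\begin{equation}\label{labels}
\xi+\eta=g(k)-c\,\odd{k}-(2-c)N(k),
\end{equation}
where $N(k)$ is the number of moves made at lengths less than $k$. All labels below are computed from this rule. In particular $g\ge0$, so $\ka\ge0$, and $\ka(f_ix)=\ka(x)+\Delta_i(x)+c-1$. We shall use only the properties just listed. So our arguments apply to any function $g$ which has them.

Two moves of different rows at different lengths commute. More generally, suppose that two sequences of equally many moves touch the same rows and turn them into the same multiset. They give the same configuration if, whenever $k$ is the length of a spectator or an untouched row, they contain equally many $1$-moves at lengths less than $k$.

We call a sequence of moves \emph{symmetric} if two conditions hold. First, the multiset of touched rows is invariant under $\xi\leftrightarrow\eta$, both before and after the moves. Second, for each $k$ as above, exactly half of the moves at lengths less than $k$ are $1$-moves. Suppose that hypotheses symmetric in $1$ and $2$ imply that a word acts by a symmetric sequence. Then the word with $1$ and $2$ interchanged gives the same configuration.

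Let $\gamma(\ell)$ be the minimum of $\ka(x)$ and the values of $g$ at the lengths of the rows longer than $\ell$.

\begin{lem}\label{conc}\
\begin{enumerate}[{\rm(i)}]
\item $g(\ell+1)\ge\min(g(\ell)+1,\gamma(\ell))$ for all $\ell\ge0$.
\item Suppose that $m_\ell=1$ and $g(\ell+1)-g(\ell)\ge2-c$. Let $m$ be the greatest row length less than $\ell$. Then $g(m)\le g(\ell)$. If equality holds, then $g$ is constant on $[m,\ell]$, $g(\ell+1)-g(\ell)=2-c$, and no spectator has length in $(m,\ell]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $g(\ell+1)\le g(\ell)$, then by concavity $g$ does not increase between $\ell+1$ and the first row length greater than $\ell$, or infinity if there is none. So $g(\ell+1)\ge\gamma(\ell)$.

(ii) By \eqref{concave}, all increments of $g$ on $[m,\ell]$ are non-negative. If they all vanish, then \eqref{concave} is an equality at every point of $(m,\ell]$.
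\end{proof}

We shall often use the following two remarks. If $\ka(x)\ge1$, then $\gamma(\ell_1)\ge1$. If $\ka(x)\ge2$, then $\gamma(\max(\ell_1,\ell_2))\ge2$.

\subsection{The case $c=0$}
\begin{prop}\label{rc0}
If $c=0$, the configurations form a system of type $0$.
\end{prop}
\begin{proof}
(Z0) If $\ka(x)=0$, a longest row is $(\ell;0,0)$, and $g$ vanishes on $[\ell,\infty)$. There is no longer spectator. Both operators turn this row into $(\ell+1;-1,-1)$.

(Z1) Let $\ell=\ell_1$. The new second label of $R_1$ is $g(\ell+1)-1\ge0$, and the other second labels do not change. So $\Delta_1(x)=0$, unless $R_1$ is the only $2$-minimal row and $g(\ell+1)\ge2$. In that case Lemma \ref{conc}(ii) gives a shorter row $(m;0,0)$, a contradiction.

(Z2) We may assume $\ell_1\le\ell_2=\ell$. Put $G=g(\ell+1)$. If $\ell_1<\ell$, then $g(\ell)\ge1$ and $G\ge2$. So $R_2$ is not $1$-minimal after its move, and both words move $R_1$ and $R_2$. If $\ell_1=\ell$, we check that $f_2f_1$ acts by a symmetric sequence.
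\begin{itemize}
\item Let $G=1$. Then $g(\ell)=0$ and $g(\ell+2)=2$, and no row or spectator has length $\ell+1$. The row $R_1$ is moved twice and becomes $(\ell+2;-1,-1)$.
\item Let $G\ge2$, and let there be at least two rows of length $\ell$. We take $R_1\ne R_2$. They become $(\ell+1;-1,G-3)$ and $(\ell+1;G-3,-1)$.
\item Let $G\ge2$ and $m_\ell=1$. Lemma \ref{conc}(ii) gives $G=2$ and a row $(m;0,0)$. The two rows become $(\ell+1;-1,-1)$ and $(m+1;-1,-1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The case $c=1$}
In this case a row of odd length $\ell$ has $g(\ell)\ge1$. Lemma \ref{conc}(ii) gives the following fact.
\begin{enumerate}
\item[(C)] Let $(\ell;0,0)$ be a row with $\ell$ even and $g(\ell+1)\ge1$. Then there is another row $(m;0,0)$ with $m$ even and $m\le\ell$, which we call its \emph{companion}. If $m<\ell$, then $g=0$ on $[m,\ell]$, $g(\ell+1)=1$, and no other row or spectator has length in $(m,\ell]$.
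\end{enumerate}

Let $\ka(x)\ge1$ and $R_1=(\ell;0,\eta)$. By Lemma \ref{conc}(i), the second label of $R_1$ in $f_1x$ is
\[
\eta'=g(\ell+1)-\even{\ell}\ge0 .
\]
We call the move \emph{exceptional} if $\eta'=0$. Then $\ell$ is even and $g(\ell+1)=1$. There is no row of length $\ell+1$, since it would be $1$-minimal. By concavity and $\gamma(\ell)\ge1$, one of the following holds:
\begin{enumerate}
\item[(E0)] $\eta=0$;
\item[(E1)] $\eta=1$, the next longer row is $(\ell';1,0)$ with $\ell'$ even, and $g=1$ on $[\ell,\ell']$;
\item[(E2)] $\eta=1$, there is no longer row, and $\ka(x)=1$.
\end{enumerate}
The same applies to $2$-moves.

\begin{prop}\label{rc1}
If $c=1$, the configurations form a system of type $1$.
\end{prop}
\begin{proof}
\textbf{(A0).} If $\ka(x)=0$, a longest row is $(\ell;0,0)$ with $\ell$ even. The function $g$ vanishes on $[\ell,\infty)$, and there is no longer spectator. Both operators turn this row into $(\ell+1;-1,-1)$. A further $f_1$ gives $(\ell+2;-2,0)$, so $\Delta_1(f_1x)=-1$. The case of $\Delta_2$ is symmetric.

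\smallskip
\textbf{(A1).} Put $\ell=\ell_1$. All second labels in $f_1x$ are non-negative. We claim that one of them is at most $1$. This is clear if some row other than $R_1$ is $2$-minimal in $x$. Otherwise $\ell$ is odd by (C), and $g(\ell)=1$. Then either $\eta'\le1$, or Lemma \ref{conc}(ii) gives a shorter row with second label at most $1$. Hence $\Delta_1(x)\in\{0,-1\}$, and we have the following criterion.
\begin{enumerate}
\item[$(*)$] $\Delta_1(x)=0$ if and only if the move of $R_1$ is exceptional, or some row other than $R_1$ of length at most $\ell_1$ is $2$-minimal.
\end{enumerate}

Suppose that $\Delta_1(x)=0$. In $f_1x$, the $1$-minimal rows are longer than $\ell$. The $2$-minimal rows have length at most $\ell$, except for $R_1$ if its move was exceptional. If one of them has length at most $\ell$, then $\Delta_1(f_1x)=0$ by $(*)$. Otherwise the move was exceptional, and neither (E0) nor (E2) holds. So (E1) holds. In $f_1x$ the row of length $\ell'>\ell+1$ is $1$-minimal and $R_1$ is $2$-minimal. Again $\Delta_1(f_1x)=0$.

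Let $T$ be the row moved by $f_2$ in $f_1x$. No other $1$-minimal row of $f_1x$ is as short as $T$. So by $(*)$ it remains to show that the move of $T$ is not exceptional. If $T=R_1$, its length is odd. If $T\ne R_1$, only (E1) is possible, and the next longer row must have length $\ell+1$. Then $\ell$ is odd, and the function $g$ of $f_1x$ takes the value $1$ at $\ell$. This value is $g(\ell)+1\ge2$, a contradiction. Hence $\Delta_2(f_1x)=-1$.

\smallskip
\textbf{(A2).} By $(*)$, the move of $R_2$ is not exceptional, and every other $1$-minimal row is longer than $R_2$.

Suppose that $\ell_1>\ell_2$. Then none of (E0)--(E2) can hold for $R_1$, so its move is not exceptional. Thus both words move $R_1$ and $R_2$.

Otherwise $R_1=R_2=(\ell;0,0)$ is the only $1$-minimal row. By (C), $\ell$ is odd. So $g(\ell)=1$ and $g(\ell+1)\ge2$. Lemma \ref{conc}(ii) shows that the next shorter row is $P=(m;1,0)$, that $g(\ell+1)=2$, and that no spectator has length in $(m,\ell]$. Both words move $R_1$ and then $P$. Both turn them into $(\ell+1;0,0)$ and $(m+1;0,-1)$.

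\smallskip
\textbf{(A3).} Let $K$ be a longest row and $\ell$ its length. Then $g(\ell)\le1$ and $g=1$ on $(\ell,\infty)$. If $g(\ell)=1$, no spectator is longer than $\ell$.

(a) Let $\ell$ be odd, so that $K=(\ell;0,0)$. The word $f_1f_2f_2$ moves $K$ successively to
\[
(\ell+1;1,-1),\qquad(\ell+2;0,-2),\qquad(\ell+3;-1,-1).
\]
This sequence is symmetric.

(b) Let $\ell$ be even and $K=(\ell;0,0)$, with companion $(m;0,0)$. The word $f_1f_2f_2$ moves $K$ to $(\ell+1;0,-1)$ and $(\ell+2;1,-2)$, and then it moves the companion. The two rows end as $(\ell+2;-1,-1)$ and $(m+1;-1,-1)$. No spectator is longer than $\ell+1$, so the sequence is symmetric.

(c) Let $\ell$ be even and $g(\ell)=1$. By symmetry we may assume $K=(\ell;1,0)$. The word $f_1f_2f_2$ moves $K$ to $(\ell+1;0,-1)$ and $(\ell+2;1,-2)$, and then it moves $R_1$. So $K$ ends as $(\ell+2;-1,-1)$. If $\ell_1=\ell$, then $R_1=(\ell;0,1)$ ends as $(\ell+1;-1,-1)$, and the sequence is symmetric. If $\ell_1<\ell$, the word $f_2f_1f_1$ moves $R_1$, and then moves $K$ to $(\ell+1;-2,0)$ and $(\ell+2;-1,-1)$. The results agree.

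We record that in all cases $f_1f_2f_2$ selects in turn rows with $\eta=0$, $\eta=-1$ and $\xi=0$. The symmetric statement holds for $f_2f_1f_1$. The moves occur at lengths at most $\ell+2$ in (a), and at most $\ell+1$ in (b) and (c).

\smallskip
\textbf{(A4), the case $\ell_1\ne\ell_2$.} We may assume $\ell=\ell_1<\ell_2=L$. Then $g(L)\ge1$ and $g(L+1)\ge2$. So the first label
\[
\sigma=g(L+1)-\even{L}
\]
of $R_2$ in $f_2x$ is positive. Therefore $d=f_1f_2x$ arises by moving $R_2$ and $R_1$. In $d$ we have $R_2=(L+1;\sigma-2,0)$. The other rows longer than $L$ in $x$ have non-negative labels in $d$. The remaining rows have the same labels as in $f_1x$.

Let $T$ be the row moved by $f_2$ in $f_1x$, and $t$ its length there. Either $t\le\ell$, or $T=R_1$ after an exceptional move. In both cases $t<L$. The next $f_2$ moves $R_2$. Hence $d'=f_2f_2f_1x$ is obtained from $d$ by the $2$-move of $T$, and we must prove
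\[
f_1d'=f_2f_1d .
\]
Since $\Delta_2(f_1x)=-1$, all first labels in $d'$ are non-negative. Moreover every row of $d$ other than $T$ with first label $-1$ is longer than $t$.

Let $Q$ be the row moved by $f_1$ in $d$, and $k$ its length. Suppose that $Q\ne T$ and that $Q$ has a positive second label in $f_1d$. Then both sides arise from $d$ by the $1$-move of $Q$ and the $2$-move of $T$, so they agree. We show that this is the situation except in one case.

Let $\sigma=1$. Then $L$ is even and $g(L+1)=2$, so $x$ has no row of length $L+1$. Here $Q=R_2$, and its new second label is $g(L+2)-1\ge1$.

Let $\sigma\ge2$, so that $\ell<k\le L$. If $k=L$, the new second label of $Q$ is $\sigma-1\ge1$. If $k<L$, we claim that $\gamma(k)\ge2$. The rows of $x$ with length in $(k,L]$, other than $R_2$, have first label at least $2$. So it suffices to exclude $g(L)=1$. In that case $L$ is even, $m_L=1$ and $g(L+1)\ge3$. Then \eqref{concave} gives $g(L-1)=0$. This is impossible, because $g\ge1$ at all odd integers $\ge\ell$. The claim follows. Since $g(k)\ge1$, the new second label $g(k+1)-\even{k}$ of $Q$ is positive.

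There remains the case $Q=T$. Then $Q=R_1$, its first move was exceptional, and $k=\ell+1<L$. By the claim $\gamma(\ell)\ge2$. So (E0) holds and $g(\ell+2)=2$. Let $(m;0,0)$ be the companion of $R_1$. Starting from $d$, both sides move $R_1$ and then the companion. Both turn them into $(\ell+2;-1,0)$ and $(m+1;-1,-1)$. No untouched row or spectator has length in $(m,\ell+1]$, so the results agree.

\smallskip
\textbf{(A4), the case $\ell_1=\ell_2=\ell$.} Now $\gamma(\ell)\ge2$. In (a)--(c) below we check that $f_1f_2f_2f_1$ acts by a symmetric sequence.

(a) \emph{The first move is exceptional.} Then (E0) holds, $g(\ell+2)=2$, and no row or spectator has length $\ell+1$. Put $G=g(\ell+3)\ge2$. The first three moves take $R_1$ to
\[
(\ell+1;-1,0),\qquad(\ell+2;1,-1),\qquad(\ell+3;G-2,-2).
\]
There are three possibilities for the last move.
\begin{itemize}
\item $G=2$. Then $g(\ell+4)=2$, and no row or spectator has length $\ell+3$. The last move takes $R_1$ to $(\ell+4;-1,-1)$.
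\item $G\ge3$, and $x$ has a row of length $\ell+2$. This row is $(\ell+2;1,1)$, and it is moved last. The two touched rows end as $(\ell+3;G-4,-1)$ and $(\ell+3;-1,G-4)$.
\item $G\ge3$ and $m_{\ell+2}=0$. Then $G=3$, and no spectator has length $\ell+2$. The companion $(m;0,0)$ of $R_1$ is moved last. The two rows end as $(\ell+3;-1,-1)$ and $(m+1;-1,-1)$.
\end{itemize}

(b) \emph{The first move is not exceptional, and there are at least two rows of length $\ell$.} We take $R_1\ne R_2$. We have $g\ge2$ on $(\ell,\infty)$. Put
\[
G=g(\ell+1)-\even{\ell},\qquad H=g(\ell+2)-\odd{\ell}.
\]
The first two moves give $R_1=(\ell+1;0,G-2)$ and $R_2=(\ell+1;G-1,-1)$. The third takes $R_2$ to $(\ell+2;H-1,-2)$.

If $H\ge2$, the last move is that of $R_1$. The two rows end as $(\ell+2;-1,H-3)$ and $(\ell+2;H-3,-1)$.

If $H=1$, then $\ell$ is odd and $g(\ell+2)=2$. So $m_{\ell+2}=0$ and $g(\ell+1)=g(\ell+3)=2$, and no spectator has length $\ell+2$. The last move is that of $R_2$. The two rows end as $(\ell+1;0,0)$ and $(\ell+3;-1,-1)$.

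In the remaining cases the first move is not exceptional and $m_\ell=1$. Then $R_1=R_2=(\ell;0,0)$, and $\ell$ is odd by (C). Put $G=g(\ell+1)\ge2$. The first move takes $R_1$ to $(\ell+1;-1,G)$. By \eqref{concave}, $g(\ell-1)\le1$.

(c) \emph{$g(\ell-1)=0$.} By concavity there is a row $K=(\ell-1;0,0)$. Let $(m;0,0)$ be its companion. The second and third moves take $K$ to $(\ell;0,-1)$ and $(\ell+1;G-1,-2)$. The last move is that of the companion. The three rows end as
\[
(\ell+1;-1,G-3),\qquad(\ell+1;G-3,-1),\qquad(m+1;-1,-1).
\]

(d) \emph{$g(\ell-1)=1$.} Then $G=2$, and no spectator has length $\ell$. Let $x^\flat$ be obtained by deleting all rows and spectators of length at least $\ell$, and replacing $g$ by the constant $1$ on $[\ell,\infty)$. By $(*)$, $x^\flat$ still contains a row with $\xi=0$ and a row with $\eta=0$. So it has the properties of \S\ref{setup}, with $\ka(x^\flat)=1$.

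After the first move of $R_1$, the rule \eqref{labels} for lengths at most $\ell+1$ is that of $x^\flat$. By the proof of (A3), the word $f_1f_2f_2$ acts on $x^\flat$ by moves at lengths at most $\ell$, selecting rows with $\eta=0$, $\eta=-1$ and $\xi=0$. Perform these moves on $f_1x$. Just before the three moves, $R_1$ and the other deleted rows have labels at least $(-1,2)$, $(0,0)$ and $(1,-2)$ respectively. So none of them is selected. Hence $f_1f_2f_2f_1$ consists of the move of $R_1$ followed by these three moves, and $R_1$ ends as $(\ell+1;-1,-1)$.

The same holds with $1$ and $2$ interchanged. Under either word, the rows and spectators longer than $\ell$ are shifted by two moves of each kind. So (A4) for $x$ follows from (A3) for $x^\flat$.
\end{proof}

\subsection{A pair of vertices not exchanged by $\theta$}\label{other}
An \emph{ordinary configuration} on a diagram assigns to each vertex a multiset of rows with a single label. The operators $f_i$ are given by steps (1) and (2) of Definition \ref{def:f}. No condition is imposed on the labels of non-empty rows.

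\begin{prop}\label{ordinary}
Let $j\ne i,\theta(i)$, and let $t$ be an $\{i,j\}$-highest configuration. There is a morphism of $\{i,j\}$-sets from the crystal $B(\infty)$ of $\{i,j\}$ to the set of configurations which sends the highest element to $t$.
\end{prop}
\begin{proof}
Keep only the rows of the two colours and their labels $x_i,x_j$. This gives an ordinary configuration on $\{i,j\}$, compatibly with $f_i,f_j,\ep_i,\ep_j$. Suppose that two words applied to $t$ give the same ordinary configuration. For each of the two operators, the lengths at which its moves were made are determined by the shapes. So the labels of the other colours agree, and the labels $x_{\theta(i)},x_{\theta(j)}$ agree by \eqref{sum}. It therefore suffices to treat ordinary configurations. Put $m=-(\al_i,\al_j)$.

If $m=0$, the two operators act independently, and the assertion is clear.

Let $m=1$. Regard $i,j$ as the two vertices of a single colour, with $c=1$ and $\la_i=N$. Give each non-empty row its missing label by \eqref{sum}. For large $N$ the added labels stay positive during any given number of moves, so they have no influence. By Proposition \ref{rc1}, the ordinary configurations form a system of type $1$ with $\ka=\infty$. Apply Propositions \ref{unique} and \ref{true}.

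Let $m\ge2$. Consider the complete bipartite graph on $i_1,\dots,i_m$ and $j_1,\dots,j_m$. Place a copy of the $i$-part of $t$ at each $i_r$, and a copy of the $j$-part at each $j_r$. By the cases $m\le1$ and Lemma \ref{glue}, this ordinary configuration generates the crystal $B(\infty)$ of the graph. On such diagonal configurations, $\prod_rf_{i_r}$ and $\prod_rf_{j_r}$ act as $f_i$ and $f_j$. On the other hand, these products generate in $B(\infty)$ a copy of the crystal $B(\infty)$ of $\{i,j\}$, with $\ep_i=\ep_{i_r}$ and $\ep_j=\ep_{j_r}$ (\cite[\S14.4]{L}, \cite[\S5]{K2}).
\end{proof}

\section{A Combinatorial Construction of Symmetric Crystals}
\subsection{Main theorem}
\begin{thm}\label{main}
Assume \eqref{S}. There is a unique bijection $B_\theta(\la)\to\RC(\la)$ which commutes with all $f_i$. It preserves the $\ep_i$ and commutes with the $e_i$, and $\wt_i$ is the value of $p_i$ at large even integers.
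\end{thm}
\begin{proof}
We apply Lemma \ref{glue} to the set of configurations, with $x_0=\emptyset$. Let $s=f_wb_0$ and $t=f_w\emptyset$ be $\{i,j\}$-highest. If $j\ne\theta(i)$, the hypothesis of the lemma holds by Propositions \ref{restrict} and \ref{ordinary}.

Let $j=\theta(i)$. The component of $s$ is a system of type $c=-(\al_i,\al_j)$, by Propositions \ref{restrict} and \ref{true}. So is the set of configurations, by Propositions \ref{rc0} and \ref{rc1}. Both $\ka(s)$ and $\ka(t)$ equal
\[
\la_i-\sum_{k}(\al_i+\al_{\theta(i)},\al_k),
\]
where $k$ runs over the letters of $w$. So Proposition \ref{unique} applies.

We obtain an injective morphism with image $\RC(\la)$. The other assertions follow from the definitions.
\end{proof}

Enomoto \cite[Remark 1.3]{E} stresses that his construction differs from Lusztig's folding by an automorphism. When no $i$ is adjacent to $\theta(i)$, the crystal is nevertheless a fixed point set, for an anti-automorphism.

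\begin{cor}
If $(\al_i,\al_{\theta(i)})=0$ for all $i$, then $B_\theta(0)\cong\{b\in B(\infty)\mid\theta(b^*)=b\}$. The operator $f_i$ corresponds to $f_if^*_{\theta(i)}$.
\end{cor}
\begin{proof}
By \cite{SS1,SS2,SS3}, $B(\infty)$ is the set of ordinary configurations generated from the empty one. The involution $*$ replaces each label by its colabel. The operator $f_i^*$ is given by the rule for $f_i$ with colabels in place of labels, and it fixes the labels of all other rows.

Split each row $(\ell;x_i,x_{\theta(i)})$ into a row $(\ell;x_i)$ at $i$ and a row $(\ell;x_{\theta(i)})$ at $\theta(i)$. By \eqref{sum}, the label of each is the colabel of the other. So this map embeds $\RC(0)$ into the fixed point set and turns $f_i$ into $f_if^*_{\theta(i)}$. If $b$ is fixed and $\ep_i(b)>0$, then $e_ie^*_{\theta(i)}b$ is non-zero and fixed, because $e_i$ and $e^*_{\theta(i)}$ commute. Surjectivity follows by induction.
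\end{proof}

\subsection{Multiple edges between $k$ and $\theta(k)$}
We now remove the assumption \eqref{S}. Suppose that $k$ and $\theta(k)$ are joined by $m\ge2$ edges. Define a new diagram $I'$ as follows. Rename $k,\theta(k)$ as $i,\theta(i)$, and delete one of the $m$ edges. Add two vertices $j,\theta(j)$ and a path
\[
i\ \text{---}\ j\ \text{---}\ \theta(j)\ \text{---}\ \theta(i).
\]
Extend $\la$ by zero to a weight $\la'$ of $I'$. For two vertices $p,q$, put
\[
f_{p,q}\,b=f_p^{\,\ep_p(b)+1}\,f_q\,e_p^{\,\ep_p(b)}\,b .
\]

\begin{thm}\label{split}
There is an injection $\iota\colon B_\theta(\la)\to B_\theta(\la')$ preserving the highest elements, such that
\[
\iota f_k=f_{i,j}\,\iota,\qquad \iota f_{\theta(k)}=f_{\theta(j),\theta(i)}\,\iota,\qquad \iota f_l=f_l\,\iota\quad(l\ne k,\theta(k)).
\]
\end{thm}

Repeating this construction, we reach a diagram which satisfies \eqref{S}. So Theorem \ref{intro}(ii) follows from Theorems \ref{main} and \ref{split}.

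\begin{proof}
By \eqref{frame} we may assume $\la=0$. We recall the construction of \cite[\S\S4, 5]{E}. For a $\theta$-stable orientation $\Omega$, the $G(b)$ are simple equivariant perverse sheaves on the spaces ${}^\theta\mathbf{E}_{\mathbf{V},\Omega}$ of skew-symmetric representations. They are, up to shift, the simple summands of the monomials in the $F_l$ applied to $\phi$. The functor $F_l^{(n)}$ is defined by the variety of pairs $(x,Y)$, where $Y\supset Y^\perp$ is $x$-stable and $\mathbf{V}/Y$ has dimension $n\al_l$. Different orientations are identified by Fourier transforms. If $l$ is a sink, $\ep_l(b)$ is the generic value, on the support of $G(b)$, of the corank at $l$ of the incoming maps.

\emph{Step 1: the map $\iota$.} Orient the edge $h$ between $i$ and $j$ as $i\to j$, so that $\theta(h)$ is $\theta(j)\to\theta(i)$. The other edges of $I'$ correspond to the edges of $I$. Let $\mathbf{V}'$ be obtained from $\mathbf{V}$ by putting $\mathbf{V}'_i=\mathbf{V}'_j=\mathbf{V}_k$. Let $U$ be the open set of representations on $\mathbf{V}'$ with $x_h$ invertible. Contraction of $h$ and $\theta(h)$ makes $U$ a principal $GL(\mathbf{V}_k)$-bundle over ${}^\theta\mathbf{E}_{\mathbf{V},\Omega}$.

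Restriction to $U$, followed by descent and a shift, is a functor $\rho$. It sends a simple equivariant perverse sheaf to a simple one or to zero, and it does not identify two simple sheaves with non-zero images. By base change, $\rho$ commutes with the Fourier transforms in the edges other than $h,\theta(h)$. Up to shift,
\begin{equation}\label{rho}
\rho F_l^{(n)}\cong F_l^{(n)}\rho,\qquad \rho F_i^{(n)}F_j^{(n)}\cong F_k^{(n)}\rho,\qquad\rho F_{\theta(j)}^{(n)}F_{\theta(i)}^{(n)}\cong F_{\theta(k)}^{(n)}\rho .
\end{equation}
The first isomorphism is clear. For the second, let $x\in U$. An $x$-stable subspace $Y'$ of codimension $n\al_i+n\al_j$ satisfies $Y'_j=x_h(Y'_i)$. So it is the same as a stable subspace of codimension $n\al_k$ for the contracted representation. The only intermediate subspace of codimension $n\al_i$ is $Y'+\mathbf{V}'_j$, and it is $x$-stable. Hence the two correspondences agree over $U$. The third isomorphism is proved in the same way.

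Applying \eqref{rho} to monomials, we see that for each $b$ there is a unique $\iota(b)$ with $\rho G(\iota b)=G(b)$. The map $\iota$ is injective.

\emph{Step 2: the vertex $l$.} Take $l$ to be a sink. Then $\ep_l(\iota b)=\ep_l(b)$. By \eqref{rho}, $G(\iota f_lb)$ occurs in $F_lG(\iota b)$. Theorem \ref{global}(ii) gives $\iota f_lb=f_l\iota b$.

\emph{Step 3: the vertex $k$.} Take $k$ to be a sink, so that $j$ is a sink of $I'$. Put $b'=\iota b$ and $n=\ep_k(b)$. Since $x_h$ is surjective on $U$, we have $\ep_j(b')=0$. The $\{i,j\}$-component of $b'$ is the crystal $B(\infty)$ of $\mathfrak{sl}_3$. Therefore
\[
b'=f_i^{a+r}f_j^rs\qquad\text{with $s$ being $\{i,j\}$-highest and $a,r\ge0$},
\]
and $\ep_i(b')=a+r$. We claim that
\begin{equation}\label{claim}
r=n\qquad\text{and}\qquad f_i^as=\iota(e_k^nb).
\end{equation}

By \eqref{rho}, $G(b')$ occurs in $F_i^{(n)}F_j^{(n)}G(\iota e_k^nb)$. So $E_j^nE_i^n\up(b')\ne0$. By Theorem \ref{global}(i) and (iii), $\up(b')$ occurs in $u=F_i^{a+r}F_j^r\up(s)$, and by positivity $E_j^nE_i^nu\ne0$. Since $E_i$ and $E_j$ kill $\up(s)$, the commutation relations give $n\le r$.

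Next, $G(b')$ occurs in $F_i^{(a+r)}F_j^{(r)}G(s)$. In $U_v^-(\mathfrak{sl}_3)$ we have \cite[\S42.1]{L}
\[
F_i^{(r)}F_j^{(r)}F_i^{(a)}\equiv F_i^{(a+r)}F_j^{(r)}\mod F_jU_v^-(\mathfrak{sl}_3).
\]
As $\ep_j(b')=0$, it follows that $G(b')$ occurs in $F_i^{(r)}F_j^{(r)}G(y)$ for some $G(y)$ occurring in $F_i^{(a)}G(s)$. If $y\ne f_i^as$, then $G(y)\in F_i^{a+1}V_\theta(0)$. The same congruence, with $a+1$ in place of $a$, would then give $\ep_i(b')>a+r$. So $y=f_i^as$.

By \eqref{rho}, $G(b)$ is a summand of $F_k^{(r)}\rho G(y)$ up to shift. This complex is supported where the corank at $k$ is at least $r$. Hence $n\ge r$, and so $n=r$.

Over the open set where the corank at $k$ is at most $n$, the subspace $Y$ in the definition of $F_k^{(n)}$ is unique when it exists. So for a simple equivariant perverse sheaf $P$, the restriction of $F_k^{(n)}P$ to this open set is either zero, or simple up to shift, and in the latter case it determines $P$. For both $P=\rho G(y)$ and $P=G(e_k^nb)$, this restriction is that of $G(b)$. Hence $y=\iota(e_k^nb)$, which proves \eqref{claim}.

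By \eqref{claim}, replacing $b$ by $f_kb$ keeps $a$ and $s$, and raises $r$ by one. Thus
\[
\iota f_kb=f_i^{a+r+1}f_j^{r+1}s=f_{i,j}b'.
\]
The same argument, with $(\theta(j),\theta(i))$ in place of $(i,j)$, treats $\theta(k)$.
\end{proof}

\subsection{Affine Hecke algebras of type $B$}
Let $p_0,p_1\in\C^*$ with $p_0^2\ne1\ne p_1^2$. Let $\mathcal{H}_n$ be the affine Hecke algebra of type $B_n$ of \cite{EK1}. It has generators $T_0,\dots,T_{n-1}$ and $X_1^{\pm1},\dots,X_n^{\pm1}$, with parameter $p_0$ for $T_0$ and $p_1$ for the other $T_k$.

Let $I\subset\C^*\setminus\{\pm1\}$ be stable under $a\mapsto p_1^{\pm2}a$ and under $\theta\colon a\mapsto a^{-1}$. Put
\[
(\al_a,\al_b)=2\delta_{a,b}-\delta_{a,p_1^2b}-\delta_{b,p_1^2a},
\]
and let $\la_a$ be the number of times $a$ occurs in $(p_0,-p_0,p_0^{-1},-p_0^{-1})$. A module is of type $I$ if all eigenvalues of the $X_k$ lie in $I$. Let $E_a$ be the restriction to $\mathcal{H}_{n-1}$ on the generalized $a$-eigenspace of $X_n$, and $F_a$ the induction with the eigenvalue $a$ \cite{Mie}.

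By \cite[\S\S6, 8, 10]{VV}, the irreducible modules of type $I$ are indexed by $B_\theta(\la)$. The socle of $E_a$ and the cosocle of $F_a$ are given by the crystal operators. Condition \eqref{S} fails only when $p_1^2=-1$ and $\pm\sqrt{-1}\in I$.

\begin{cor}\label{hecke}
Assume \eqref{S}. The irreducible $\mathcal{H}_n$-modules of type $I$ are the modules $D_x$ indexed by the $x\in\RC(\la)$ with $n$ boxes, and the following hold.
\begin{enumerate}[{\rm(i)}]
\item $E_a^rD_x\ne0$ if and only if $x$ has a label $x_a\le-r$ $(r\ge1)$.
\item The cosocle of $F_aD_x$ is $D_{f_ax}$. If $E_aD_x\ne0$, its socle is $D_{e_ax}$.
\item The twist of $D_x$ by the Iwahori--Matsumoto involution $T_k\mapsto-T_k^{-1}$, $X_k\mapsto X_k^{-1}$ is obtained by exchanging the two labels of every row of $x$.
\end{enumerate}
If \eqref{S} fails, the irreducible modules and the rule {\rm(ii)} are given by one application of Theorem \ref{split}.
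\end{cor}
\begin{proof}
Only (iii) needs proof. The involution exchanges $F_a$ and $F_{a^{-1}}$. The exchange of labels fixes $\emptyset$ and exchanges $f_a$ and $f_{\theta(a)}$. So (iii) follows from (ii) by induction on $n$.
\end{proof}

\begin{exa}
Let $\g=\mathfrak{sl}_3$, $I=\{\pm1\}$ and $\la=0$. Each non-empty element of $\RC(0)$ is a single row
\[
(\ell;x_1,x_{-1})=(\ell;\ 2r-\ell,\ -2r-\odd{\ell}),\qquad0\le2r\le\ell .
\]
It corresponds to the skew-symmetric matrices of size $\ell$ and rank $2r$. We recover the graph at the end of \cite{E}.
\end{exa}

\begin{exa}
Let $p_1$ be a primitive eighth root of unity, and let $I$ be the set of its odd powers, which we denote by their exponents $\pm1,\pm3$. Suppose that $p_0\notin I$. The diagram is a square and $\la=0$. We have $f_1\emptyset=f_{-1}\emptyset$ and $f_3\emptyset=f_{-3}\emptyset$. Both $f_3f_1\emptyset$ and $f_{-1}f_3\emptyset$ consist of two rows of length one, with
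\[
(x_1,x_{-1})=(0,-1),\qquad(x_3,x_{-3})=(-1,0).
\]
So they label the same irreducible $\mathcal{H}_2$-module. Its only non-zero restrictions are $E_3$ and $E_{-1}$. Its Iwahori--Matsumoto dual is labelled by $f_1f_3\emptyset$.
\end{exa}

\end{document}
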